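\documentclass[11pt,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
}

\begin{document}

\begin{center}
{\LARGE\bf Hierarchy of Conservation Laws\\[.5ex] of Second-Order Evolution Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We carry out the iteration procedure for potential conservation laws in the whole class of
second-order evolution equations $u_t=R(t,x,u,u_x,u_{xx})$.
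Near a generic point, the numbers of independent conservation laws obtained in the successive iterations
form one of exactly eleven sequences, and for each sequence we give a canonical form of the equation
with respect to contact transformations.
Either the procedure leads to a linear equation, or it produces at most four potentials in total.
Only the first three iterations can give new conservation laws. Both bounds are attained.
The equations with four potentials form two one-parameter families,
which include a quotient of the curve shortening flow.
\end{abstract}

\section{Introduction}

Each conservation law of an equation with two independent variables defines a potential,
and the system extended by this potential may have further conservation laws.
The idea of repeating this step goes back to H.D.~Wahlquist and F.B.~Estabrook~\cite{WE}.
It was formalized in the notion of universal Abelian covering~\cite{Bocharov}
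and was applied to diffusion equations by G.~Bluman and P.~Doran-Wu~\cite{BDW}.

R.O.~Popovych and N.M.~Ivanova~\cite{PI} performed all possible iterations for the diffusion--convection equations
\begin{equation}\label{DC}
u_t=(A(u)u_x)_x+B(u)u_x.
\end{equation}
Their classification consists of eight cases.
In particular, a non-linearizable equation~\eqref{DC} has at most two independent conservation laws,
local and potential ones counted together.
Among open problems they listed that of determining how many iterations are needed in general.

Later, potential conservation laws were studied for the variable coefficient equations
$f(x)u_t=(g(x)A(u)u_x)_x+h(x)B(u)u_x$ in~\cite{IPS}.
They were shown to be induced by local ones for linear second-order evolution equations~\cite{PKI}
and, in the case of a single potential, for linear evolution equations of even order~\cite{BP}.
A general criterion for being induced was found in~\cite{KP}.
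For the class of all second-order evolution equations
\begin{equation}\label{gen}
u_t=R(t,x,u,u_x,u_{xx}),\qquad R_{u_{xx}}\ne0,
\end{equation}
the \emph{local} conservation laws were classified by R.L.~Bryant and P.A.~Griffiths~\cite{BG} for $R_t=0$
and by R.O.~Popovych and A.M.~Samoilenko~\cite{PS} in general.
The paper~\cite{PS} also describes the first-level potential systems
and points to the universal Abelian coverings as the object to which further iterations lead.
We know of no work where these iterations are completed for class~\eqref{gen}, or even shown to terminate.

In this paper we complete them.
Let $d_k$ be the number of independent conservation laws found in the $k$-th iteration,
so that $d_1$ counts the local ones. We call the sequence $(d_1,d_2,\dots)$ the \emph{type} of the equation.
Near a generic point the following types occur, and no others:
\begin{itemize}\itemsep=0ex
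\item
$(0)$, $(1)$, $(2)$ and $(\infty)$, where nothing is added to the local conservation laws;
\item
$(1,1)$, $(2,1)$, $(1,2)$ and $(1,2,1)$, where finitely many purely potential conservation laws appear;
\item
$(1,\infty)$, which characterizes the forced Burgers equations;
\item
$(2,\infty)$ and $(2,1,\infty)$, which together contain only three inequivalent equations.
\end{itemize}
Canonical forms for all types are given in Theorem~\ref{ThMain}.
The types $(2,1)$, $(1,2)$, $(1,2,1)$ and $(2,1,\infty)$ have no counterparts in class~\eqref{DC}.
The bound ``two'' of~\cite{PI} is replaced in class~\eqref{gen} by the sharp bound ``four''.

The proof treats an equation as the quotient of its potential equation by the translations of the potentials.
This point of view is that of the factorization of evolution equations by S.I.~Svinolupov and V.V.~Sokolov~\cite{SS92}.
We do not claim the linearizable equations of our list as new equations.
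Equations of this kind are known from symmetry classifications and from
nonlocal transformations of linear equations~\cite{Sv,SS90,SS92,EE}.
What is proved here about them is that no other equation from class~\eqref{gen} has an infinite hierarchy.

Section~\ref{SecDef} contains the definitions and the known results that we use.
In Section~\ref{SecPot} potential systems are replaced by single equations.
Equations with two local conservation laws and with one are treated in Sections~\ref{SecTwo} and~\ref{SecOne},
respectively, and linear equations in Section~\ref{SecLin}.
The complete hierarchy is assembled in Section~\ref{SecHier}.

\section{Basic definitions and statements}\label{SecDef}

Let $\cL$ be an equation from class~\eqref{gen} with a smooth right-hand side.
We identify it with the manifold having the coordinates $t$, $x$, $u$, $u_x$, $u_{xx}$, \dots,
on which the total derivatives $D_t$ and $D_x$ act.
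Functions are germs of smooth functions of finitely many coordinates.
A pair of functions $(F,G)$ is a \emph{conserved vector} if $D_tF+D_xG=0$.
It is \emph{trivial} if $(F,G)=(D_x\Phi,-D_t\Phi)$ for a function~$\Phi$.
Conserved vectors modulo trivial ones form the \emph{space of conservation laws} $\CL(\cL)$.
The same terminology applies to the following systems.

\begin{definition}
\emph{Potential systems} of $\cL$ are defined recursively, starting with $\cL$ itself.
Given such a system~$\cS$, choose linearly independent conservation laws of~$\cS$ with conserved vectors $(F^i,G^i)$
and adjoin new coordinates $v^i$, the \emph{potentials}, with $D_xv^i=F^i$ and $D_tv^i=-G^i$.
A conservation law of a potential system is \emph{induced} if it contains a conserved vector of~$\cL$,
and it is \emph{purely potential} otherwise.
\end{definition}

\begin{definition}
Put $\cL^0=\cL$, let $\cL^k$ be obtained from $\cL^{k-1}$ by using a basis of $\CL(\cL^{k-1})$,
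and put $d_k=\dim\CL(\cL^{k-1})$.
The \emph{type} of $\cL$ is the sequence $(d_1,d_2,\dots)$, which is ended
before its first zero or at its first infinite term. If $d_1=0$, the type is written as~$(0)$.
\end{definition}

Another choice of the basis or of the conserved vectors changes the new potentials
by a constant invertible matrix and by adding functions on $\cL^{k-1}$.
Hence the type depends only on the germ of~$\cL$ at a point.
The tower $\cL^0\leftarrow\cL^1\leftarrow\cdots$ is the universal Abelian covering of~$\cL$.

Two equations from class~\eqref{gen} are \emph{equivalent} if they are related by a local contact transformation.
The new time variable then depends on $t$ only~\cite{PS}.
Such a transformation acts on conserved vectors through the forms $F\,dx-G\,dt$
and extends identically to potentials. Therefore it preserves the type.

\begin{note}\label{NoteGen}
The classification is local and is made \emph{near a generic point}.
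This means that each nonempty open subset of~$\cL$ contains a nonempty open subset on which the assertion holds.
In a proof we may thus shrink the domain finitely many times and assume that each function under consideration
vanishes either identically or nowhere. The sign ``$\ne0$'' refers to the second case.
The projections $\cL^k\to\cL$ are open, so we may shrink domains in $\cL^k$ as well.
All statements are understood in this sense,
except Lemma~\ref{LemKer} and Proposition~\ref{PropLin}, which hold at every point.
\end{note}

We use the following results on local conservation laws.
The genericity assumption is implicit in~\cite{PS}.

\begin{theorem}[\cite{BG,PS}]\label{ThPS}
Near a generic point, $\dim\CL(\cL)$ is constant and belongs to $\{0,1,2,\infty\}$. Moreover:
\begin{enumerate}[\rm(i)]\itemsep=0ex
\item
$\dim\CL(\cL)\ge1$ iff $\cL$ is equivalent to an equation $u_t=D_xH(t,x,u,u_x)$;
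\item
$\dim\CL(\cL)\ge2$ iff $\cL$ is equivalent to an equation $u_t=D_x^2H(t,x,u)$;
\item
$\dim\CL(\cL)=\infty$ iff $\cL$ is equivalent to a linear equation;
\item
if $\CL(\cL)\ne0$, then $R$ is a fractionally linear (possibly linear) function of $u_{xx}$;
\item
each conservation law of a quasi-linear equation~\eqref{gen} has a density $F(t,x,u)$,
and each contact transformation between two such equations is a point transformation.
\end{enumerate}
\end{theorem}

A conservation law of an evolution equation is determined by its \emph{characteristic}
$\lambda=\delta F/\delta u$, see~\cite{Olver}.
By item~(v), the characteristics of a quasi-linear equation~\eqref{gen} are exactly
the solutions $\lambda=\lambda(t,x,u)$ of the adjoint linearized equation
\begin{equation}\label{adj}
D_t\lambda+R_u\lambda-D_x(R_{u_x}\lambda)+D_x^2(R_{u_{xx}}\lambda)=0.
\end{equation}
On each plane $t={\rm const}$ we have $d(F\,dx)=\lambda\,du\wedge dx$.
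Thus point transformations act on characteristics as on the 2-forms $\lambda\,du\wedge dx$,
and a symmetry generator $\xi\p_x+\eta\p_u$ acts on them by the Lie derivative.

\section{Potential equations}\label{SecPot}

The first lemma is taken from~\cite{PI,PS}.

\begin{lemma}\label{LemPot}
If $d_1\in\{1,2\}$, then $\cL^1$ is equivalent to an equation from class~\eqref{gen}.
\end{lemma}

\begin{proof}
For the equation $u_t=D_xH(t,x,u,u_x)$, the potential system $v_x=u$, $v_t=H$ is the same as
the \emph{potential equation}
\begin{equation}\label{pot1}
v_t=H(t,x,v_x,v_{xx}).
\end{equation}
For the equation $u_t=D_x^2H(t,x,u)$, the characteristics $1$ and $x$ give
$v^1_x=u$, $v^1_t=D_xH$, $v^2_x=xu$, $v^2_t=xD_xH-H$.
Put $w=xv^1-v^2$. Then $v^1=w_x$, $v^2=xw_x-w$, $u=w_{xx}$, and the system is the same as
\begin{equation}\label{pot2}
w_t=H(t,x,w_{xx}).
\end{equation}
It remains to apply Theorem~\ref{ThPS}.
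\end{proof}

Consequently, every term of a type belongs to $\{0,1,2,\infty\}$,
and deleting a finite first term from the type of $\cL$ gives the type of~$\cL^1$.

\begin{lemma}\label{LemODE}
Let $a$ and $b$ be constants and $H_uH_{uu}\ne0$.
The characteristics of the equation $u_t=(D_x^2+aD_x+b)H(t,x,u)$ are the functions $\lambda(x)$ with
$\lambda''-a\lambda'+b\lambda=0$.
\end{lemma}

\begin{proof}
Equation~\eqref{adj} reads $D_t\lambda+H_u(D_x^2-aD_x+b)\lambda=0$.
Its coefficient of $u_{xx}$ is $2H_u\lambda_u$, so $\lambda_u=0$.
The remaining equation $\lambda_t+H_u(\lambda_{xx}-a\lambda_x+b\lambda)=0$ splits since $H_{uu}\ne0$.
\end{proof}

The next lemma is a one-potential version of the criterion from~\cite{KP}.

\begin{lemma}\label{LemKer}
Let $\cS'$ be obtained from a potential system $\cS$ by adjoining one potential~$v$ for a conservation law~$\cF$.
Suppose that the only functions on $\cS'$ annihilated by both $D_t$ and $D_x$ are constants,
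as is the case if $\cS'$ is equivalent to an evolution equation.
Then the natural map $\CL(\cS)\to\CL(\cS')$ has the kernel $\langle\cF\rangle$,
and its image is the kernel of the action of $\p_v$ on $\CL(\cS')$.
\end{lemma}

\begin{proof}
The field $\p_v$ commutes with $D_t$ and $D_x$.
If a conserved vector of $\cS$ equals $(D_x\Phi,-D_t\Phi)$ on~$\cS'$, then $D_x\Phi_v=D_t\Phi_v=0$.
Hence $\Phi=cv+\Phi^0$, where $c$ is a constant and $\Phi^0$ is a function on~$\cS$,
and the conserved vector belongs to $c\cF$. The law $\cF$ itself is trivial on~$\cS'$.

The image is clearly annihilated by $\p_v$.
Conversely, let $(F_v,G_v)=(D_x\Phi,-D_t\Phi)$ and choose $\Psi$ with $\Psi_v=\Phi$.
Then the conserved vector $(F-D_x\Psi,G+D_t\Psi)$ does not depend on~$v$.
\end{proof}

\begin{corollary}\label{CorInj}
The equation $u_t=D_xH(t,x,u,u_x)$ has $d_1=1$ iff
$\p_v$ acts injectively on the space of conservation laws of~\eqref{pot1}.
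\end{corollary}

\begin{corollary}\label{CorInd}
Equations of the types $(0)$, $(1)$ and $(2)$ have no purely potential conservation laws.
\end{corollary}

\begin{proof}
Only the type $(2)$ needs an argument. Let $\cS$ be constructed with one local conservation law.
Then $\cL^1$ is obtained from $\cS$ with another local conservation law~$\cF$.
Since $\CL(\cL^1)=0$, Lemma~\ref{LemKer} gives $\CL(\cS)=\langle\cF\rangle$.
The only possible next step therefore leads to~$\cL^1$.
\end{proof}

\section{Potential conservation laws of equations\\ with two local conservation laws}\label{SecTwo}

Let $d_1=2$ and $d_2>0$. We may take $\cL$ in the form $u_t=D_x^2H(t,x,u)$ with $H_{uu}\ne0$.
Theorem~\ref{ThPS}(iv), applied to~\eqref{pot2}, shows that $H$ is fractionally linear in~$u$.
A shift of $u$ by a function of $(t,x)$ then reduces $\cL$ to
\[
\cL_{A,C}\colon\quad u_t=-D_x^2\left(\frac{A(t,x)}u+C(t,x)\right),\qquad A\ne0.
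\]
Under the Legendre transformation $y=w_x$, $v=xw_x-w$ we have $v_y=x$, $v_{yy}=1/w_{xx}$ and $v_t=-w_t$.
It maps the corresponding equation~\eqref{pot2} to the quasi-linear equation
\[
\cE_{A,C}\colon\quad v_t=A(t,p)v_{yy}+C(t,p),\qquad p=v_y,
\]
and the translations of the two potentials become the translations of $y$ and~$v$.

We use two kinds of freedom.
First, adding to $C$ a function affine in $p$ does not change $\cL_{A,C}$,
so $C$ is considered modulo such functions.
Second, a constant invertible linear change of $(y,v)$ preserves quasi-linearity and translation invariance.
Hence it maps $\cE_{A,C}$ to some $\cE_{\tilde A,\tilde C}$.
It also induces a point transformation of the translation invariants $(t,x,u)=(t,v_y,1/v_{yy})$,
which maps $\cL_{A,C}$ to $\cL_{\tilde A,\tilde C}$.

A characteristic of $\cE_{A,C}$ will be called \emph{exponential} if it has the form
$\gamma(t)e^{\alpha y+\beta v}$ with constants $\alpha$ and~$\beta$.

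\begin{lemma}\label{LemMain}
Up to a linear change of $(y,v)$, one of the following cases holds.
\begin{enumerate}[\rm(a)]\itemsep=0ex
\item
$(|A|^{-1/2})_{pp}\ne0$.
\item
$A=\kappa(t)(p+s(t))^{-2}$ with $s'\ne0$.
\item
$A=\kappa(t)$.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)} we have $\dim\CL(\cE_{A,C})\le1$, and all characteristics are exponential.
In case~{\rm(c)}, $\CL(\cE_{A,C})\ne0$ iff $C_{pp}=2k\kappa$ for a constant~$k$.
For $C=k\kappa p^2$ the characteristics are $e^{kv}f(t,y)$, where $f_t+\kappa f_{yy}=0$.
\end{lemma}

\begin{proof}
If $(|A|^{-1/2})_{pp}=0$, then $A=\kappa(t)$ or $A=\kappa(t)(p+s(t))^{-2}$.
For constant $s$ the change $\tilde y=v+sy$, $\tilde v=y$ reduces the second form to the first.
No other change is needed to obtain the list of cases.

Put $Q=\p_y+p\p_v$. Equation~\eqref{adj} for $\lambda(t,y,v)$ is $D_t\lambda+D_y(AD_y\lambda-C_p\lambda)=0$.
Splitting it with respect to $v_{yy}$ gives
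\begin{gather}
A_p\lambda_y+(pA_p+2A)\lambda_v=C_{pp}\lambda,\label{det1}\\
\lambda_t+AQ^2\lambda-C_pQ\lambda+C\lambda_v=0.\label{det2}
\end{gather}
Suppose that there is a solution $\lambda\ne0$.

(a) Equation~\eqref{det1} and its $p$-derivative form a linear algebraic system for $\lambda_y$ and $\lambda_v$.
Its determinant is
\[
3A_p^2-2AA_{pp}=4|A|^{5/2}(|A|^{-1/2})_{pp}\ne0.
\]
Hence $\lambda_y=\alpha\lambda$ and $\lambda_v=\beta\lambda$,
where $\alpha$ and $\beta$ are functions of $(t,p)$ determined by $A$ and~$C$.
They do not depend on $p$ because $\lambda$ does not. Thus $\lambda=\gamma(t)e^{\alpha y+\beta v}$.
By~\eqref{det2}, the expression $\gamma'/\gamma+\alpha'y+\beta'v$ equals a fixed function of $(t,p)$.
So $\alpha$ and $\beta$ are constants, and $\gamma$ is unique up to a constant factor.

(b) Put $\sigma=p+s$. Equation~\eqref{det1} becomes $2\kappa\sigma^{-3}(s\lambda_v-\lambda_y)=C_{pp}\lambda$.
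Separation of variables gives $C=k\kappa/\sigma$ and $s\lambda_v-\lambda_y=k\lambda$ with $k=k(t)$.
Hence $\lambda=e^{-ky}f(t,z)$, where $z=v+sy$.
The operator $Q$ acts on $f$ as $\sigma\p_z-k$, and
\[
\frac\kappa{\sigma^2}(\sigma\p_z-k)^2f+\frac{k\kappa}{\sigma^2}(\sigma\p_z-k)f+\frac{k\kappa}\sigma f_z=\kappa f_{zz}.
\]
Therefore~\eqref{det2} takes the form $f_t+\kappa f_{zz}+y(s'f_z-k'f)=0$.
The coefficient of $y$ gives $f=\gamma(t)e^{mz}$ with $m=k'/s'$.
The remaining terms give $m'=0$ and $\gamma'+\kappa m^2\gamma=0$.
So $k=ms+k_0$ with a constant $k_0$, and $\lambda=\gamma e^{-k_0y+mv}$ is unique up to a constant factor.

(c) Equation~\eqref{det1} is $2\kappa\lambda_v=C_{pp}\lambda$.
Hence $C=k\kappa p^2$ and $\lambda=e^{kv}f(t,y)$ with $k=k(t)$.
Then~\eqref{det2} becomes $f_t+\kappa f_{yy}+k'vf=0$, which has nonzero solutions iff $k'=0$.
\end{proof}

\begin{theorem}\label{ThTwo}
An equation from class~\eqref{gen} has $d_1=2$ and $d_2>0$ iff it is equivalent to
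\begin{equation}\label{form21}
u_t=-D_x^2\left(\frac{K_x}u+\varepsilon K\right),\qquad K=K(t,x),\quad K_x\ne0,\quad\varepsilon\in\{0,1\}.
\end{equation}
The type of equation~\eqref{form21} is as follows.
\begin{enumerate}[\rm1.]\itemsep=0ex
\item
If $K_x=\kappa(t)(\mu+\nu x)^{-2}$ with constants $\mu$ and $\nu$, the type is $(2,\infty)$.
The equation is then equivalent to exactly one of the two equations
\begin{equation}\label{form2inf}
u_t=(u^{-2}u_x)_x+\delta,\qquad\delta\in\{0,1\}.
\end{equation}
\item
If $\varepsilon=0$ and $K_x=cs'(t)(x+s(t))^{-2}$ with a constant $c$, the type is $(2,1,\infty)$.
The equation is then equivalent to
\begin{equation}\label{form21inf}
u_t=-D_x^2\left(\frac1{(x+t)^2u}\right).
\end{equation}
\item
In all other cases the type is $(2,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d_1=2$ and $d_2>0$, so that $\cL=\cL_{A,C}$.
By Lemma~\ref{LemMain}, $\cE_{A,C}$ has a nonzero exponential characteristic; in case~(c) take $f=1$.
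A linear change of $(y,v)$ reduces it to $\gamma(t)e^{\varepsilon y}$ with $\varepsilon\in\{0,1\}$.
Then~\eqref{det1} gives $C_{pp}=\varepsilon A_p$.
Writing $A=K_p$, we may take $C=\varepsilon K$, which is~\eqref{form21}.

Conversely, equation~\eqref{form21} has $d_1=2$ by Lemma~\ref{LemODE}.
Its system $\cL^1$ is the equation
\begin{equation}\label{L1}
e^{\varepsilon y}v_t=D_y\bigl(e^{\varepsilon y}K(t,v_y)\bigr),
\end{equation}
so $d_2>0$. By Lemma~\ref{LemMain}, $d_2=\infty$ if $K_x$ has the form in item~1,
and $d_2=1$ otherwise.

Let $d_2=\infty$. After a linear change of $(y,v)$ we are in case~(c).
A change of $t$ and a scaling of $v$ give $\kappa=1$ and $k=-\delta/2$, and $\cL_{A,C}$ becomes~\eqref{form2inf}.
A nonzero constant combination of $\p_y$ and $\p_v$ annihilating all the characteristics $e^{kv}f(t,y)$
exists iff $k=0$. This property is invariant under equivalence,
so the two values of $\delta$ give inequivalent equations.

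Let $d_2=1$. The system $\cL^2$ is obtained from~\eqref{L1} by adjoining a potential $\omega$ with
$\omega_y=e^{\varepsilon y}v$ and $\omega_t=e^{\varepsilon y}K$.
Put $z=y$, $\rho=1$ if $\varepsilon=0$, and $z=\rho=e^y$ if $\varepsilon=1$.
Then $v=\omega_z$, and $\cL^2$ is the equation
\[
\omega_t=\rho K(t,\rho\,\omega_{zz}).
\]
In case~(a) the function $K$ is not fractionally linear in its second argument.
Hence $d_3=0$ by Theorem~\ref{ThPS}(iv).

In case~(b) we may take $K=-\kappa/(p+s)$, since adding a function of $t$ to $K$ does not change~\eqref{form21}.
Put $\tilde\omega=\omega+s\Theta(z)$, where $\Theta''=1/\rho$. Then
\[
\tilde\omega_t=-\frac\kappa{\tilde\omega_{zz}}+s'\Theta(z).
\]
The Legendre transformation maps this equation to $\cE_{\kappa,-s'\Theta}$, which falls under case~(c).
Thus $d_3=\infty$ if $s'/(\kappa\rho)$ is a constant, and $d_3=0$ otherwise.
Since $s'\ne0$, the first possibility means that $\varepsilon=0$ and $\kappa=cs'$.
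In that case we take $s$ as the new time and scale $u$ to get $c=\pm1$.
The change $(t,x)\to(-t,-x)$ reverses the sign of $c$, and we obtain~\eqref{form21inf}.
\end{proof}

\section{Potential conservation laws of equations\\ with one local conservation law}\label{SecOne}

Let $d_1=1$ and $d_2>0$. Then $\cL^1$ is an equation~\eqref{pot1} with the symmetry generator $X=\p_v$.
By Corollary~\ref{CorInj}, $X$ acts injectively on $\CL(\cL^1)$.
By Theorem~\ref{ThPS}, the equation $\cL^1$ can be transformed to a quasi-linear form,
and in any such form $X$ generates point transformations preserving~$t$.

The pair $(\cL^1,X)$ determines $\cL$ up to equivalence.
Indeed, suppose that a contact transformation maps $\cL^1$ to
$\tilde v_{\tilde t}=\tilde H(\tilde t,\tilde x,\tilde v_{\tilde x},\tilde v_{\tilde x\tilde x})$
and $X$ to a constant multiple of $\p_{\tilde v}$.
It then relates the invariants $(t,x,v_x)$ and $(\tilde t,\tilde x,\tilde v_{\tilde x})$ of $X$ by a point transformation,
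which maps $\cL$ to $\tilde u_{\tilde t}=D_{\tilde x}\tilde H$.
So it suffices to normalize the pair $(\cL^1,X)$.

\begin{lemma}\label{LemEig}
If $d_1=1$ and $X$ has a real eigenvector in $\CL(\cL^1)$, then $\cL$ is equivalent to
\begin{equation}\label{form11}
u_t=D_x(D_x+u)h(t,x,u),\qquad h_u\ne0.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue is nonzero, and we scale $X$ to make it equal to~$1$.
Take $\cL^1$ in a quasi-linear form and straighten $X$ to $\p_v$ by a point transformation.
Then $\cL^1$ has the form~\eqref{pot1},
and the eigenvector has a characteristic $\lambda(t,x,v)$ with $\lambda_v=\lambda$, that is, $\lambda=g(t,x)e^v$.
After replacing $v$ by $v+\ln|g|$ we have $\lambda=\pm e^v$.
Hence $e^vH=D_xG$ for a function $G(t,x,v,v_x)$.
Since $H_v=0$, we get $D_x(G_v-G)=0$. Thus $G=e^vh(t,x,v_x)$ up to a summand depending on $t$ only,
and $H=(D_x+v_x)h$.
\end{proof}

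\begin{theorem}\label{ThBurgers}
An equation from class~\eqref{gen} has the type $(1,\infty)$ iff it is equivalent to a forced Burgers equation
\begin{equation}\label{form1inf}
u_t=D_x\bigl(u_x+u^2+q(t,x)\bigr).
\end{equation}
In this case $X$ acts on $\CL(\cL^1)$ as multiplication by a nonzero constant.
\end{theorem}

\begin{proof}
Let the type be $(1,\infty)$. Then $\cL^1$ is equivalent to a linear equation,
which we take in the standard form $v_t=v_{xx}+q(t,x)v$, see~\cite{PKI}.
Its characteristics are the solutions $\alpha(t,x)$ of $P\alpha=0$, where $P=\p_t+\p_x^2+q$.
By the classical description of the Lie symmetries of this equation (see again~\cite{PKI}),
a generator with zero $t$-component has the form
\[
X=\xi(t)\p_x+\bigl(\zeta(t,x)v+f(t,x)\bigr)\p_v,\qquad 2\zeta_x=-\xi',\quad\zeta_t=\xi q_x,\quad f_t=f_{xx}+qf.
\]
It acts on characteristics by the operator $T=\xi\p_x+\zeta$, and
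\[
[P,T]=(\xi'+2\zeta_x)\p_x+\zeta_t+\zeta_{xx}-\xi q_x=0.
\]

Suppose that $\xi\ne0$, and choose a function $\alpha^0(t,x)\ne0$ with $T\alpha^0=0$.
Then $TP\alpha^0=0$, so $P\alpha^0=g(t)\alpha^0$.
The function $\alpha^0\exp(-\int g\,dt)$ is a nonzero characteristic annihilated by~$X$.
This contradicts injectivity.

Hence $\xi=0$ and $\zeta$ is a constant. The field $X$ acts as multiplication by $\zeta$, so $\zeta\ne0$.
In terms of $\tilde v=\ln|v+f/\zeta|$ we have $X=\zeta\p_{\tilde v}$ and
$\tilde v_t=\tilde v_{xx}+\tilde v_x^2+q$, which gives~\eqref{form1inf}.

Conversely, the potential equation of~\eqref{form1inf} is linear in $e^{\tilde v}$,
and $\p_{\tilde v}$ acts on its conservation laws as the identity.
So $d_1=1$ by Corollary~\ref{CorInj}, and $d_2=\infty$.
\end{proof}

\begin{theorem}\label{Th11}
If $d_1=d_2=1$, then $\cL$ is equivalent to an equation~\eqref{form11} and $d_3=0$.
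\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{LemEig}.
Now $\cL^1$ is $(e^v)_t=D_x(e^vh)$, and $\cL^2$ is its potential equation with $w_x=e^v$, namely
\[
w_t=w_x\,h(t,x,w_{xx}/w_x).
\]
This equation has the symmetry generators $Y=\p_w$ and $Z=w\p_w$.
Their prolongations commute with $D_t$ and $D_x$, and they act on $\CL(\cL^2)$ by operators satisfying
\[
YZ-ZY=Y.
\]
Since $d_2=1$, Corollary~\ref{CorInj} applied to $\cL^1$ shows that the operator $Y$ is injective.

If $0<d_3<\infty$, then $Y$ is invertible and $Z-Y^{-1}ZY$ is the identity.
This is impossible because its trace is zero.
If $d_3=\infty$, then $\cL^1$ has the type $(1,\infty)$, and $Y$ is a nonzero scalar by Theorem~\ref{ThBurgers}.
This again contradicts the commutation relation.
\end{proof}

For the remaining case $d_2=2$ we need an elementary identity.
Let $\varphi(y)$ and $\psi(y)$ be a fundamental system of solutions of
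\begin{equation}\label{ode}
\lambda''-a\lambda'+b\lambda=0,\qquad a,b={\rm const}.
\end{equation}
Put $W=\varphi\psi'-\psi\varphi'$ and $z=\psi/\varphi$. Then $W'=aW$ and $D_z=\varphi^2W^{-1}D_y$.
For any function $g$ we have $D_z(g/\varphi)=(\varphi D_yg-\varphi'g)/W$, and one more differentiation gives
\begin{equation}\label{ident}
D_z^2\left(\frac g\varphi\right)=\frac{\varphi^3}{W^2}(D_y^2-aD_y+b)g.
\end{equation}
Moreover, $(D_y^2-aD_y+b)(WK)=W(D_y^2+aD_y+b)K$. Therefore the substitution
\begin{equation}\label{subst}
z=\frac\psi\varphi,\qquad V=\frac{\varphi^3}WU,\qquad H=\frac W\varphi K
\end{equation}
transforms the equation $U_t=(D_y^2+aD_y+b)K$ into $V_t=D_z^2H$.

\begin{theorem}\label{Th12}
An equation from class~\eqref{gen} has $d_1=1$ and $d_2=2$ iff it is equivalent to
\begin{equation}\label{form12}
u_t=-D_x\left(D_x\Bigl(\frac{K_x}u\Bigr)+aK_x+bKu\right),
\end{equation}
where $K=K(t,x)$, $K_xK_{xx}\ne0$, and $a$ and $b\ne0$ are constants.
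If
\begin{equation}\label{Kspec}
K=-\frac{\kappa(t)}{x+s(t)}-\frac{s'(t)}b,
\end{equation}
then the type of~\eqref{form12} is $(1,2,1)$, and the equation is equivalent to exactly one of the equations
\begin{equation}\label{form121}
u_t=-D_x\left(D_x\Bigl(\frac1{x^2u}\Bigr)+\frac a{x^2}-\frac{bu}x\right),\qquad b=\pm1,\quad a\ge0.
\end{equation}
Otherwise the type is $(1,2)$.
\end{theorem}

\begin{proof}
1. Let $d_1=1$ and $d_2=2$. Write $\cL^1$ as $V_t=D_z^2H(t,z,V)$ with $H_{VV}\ne0$, and let $X=\xi\p_z+\eta\p_V$.
A basis of $\CL(\cL^1)$ is given by the forms $\Omega=dV\wedge dz$ and $z\Omega$.
Their Lie derivatives along $X$ are $(m_{11}+m_{12}z)\Omega$ and $(m_{21}+m_{22}z)\Omega$,
where the constant matrix $M=(m_{ij})$ is invertible. This means that
\[
\xi_z+\eta_V=m_{11}+m_{12}z,\qquad\xi=m_{21}+(m_{22}-m_{11})z-m_{12}z^2.
\]
If $\xi=0$, then $M$ is scalar and $\eta_V=m_{11}\ne0$.
The coefficient of $V_{zz}$ in the invariance condition then gives $\eta H_{VV}=0$, which is impossible.

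Thus $\xi\ne0$, and both $\xi$ and $\eta_V$ depend on $z$ only.
Hence a transformation $y=y(z)$, $U=g^1(z)V+g^0(t,z)$ straightens $X$ to $\p_y$.
In the new variables $\Omega=\varphi\,dU\wedge dy$ and $z\Omega=\psi\,dU\wedge dy$,
where $\varphi$ and $\psi$ depend on $y$ only.
By the Cayley--Hamilton theorem they satisfy~\eqref{ode} with $a=\mathop{\rm tr}M$ and $b=\det M\ne0$.
Comparing the two expressions for the forms, we get $z=\psi/\varphi$ and $V=\varphi^3U/W+V^0(t,z)$.
Subtracting $V^0$ from $V$ preserves the form $V_t=D_z^2H$.
By~\eqref{subst}, the equation $\cL^1$ is therefore
\begin{equation}\label{Ueq}
U_t=(D_y^2+aD_y+b)K
\end{equation}
with $K=K(t,y,U)$ and $K_UK_{UU}\ne0$.

Invariance under $\p_y$ gives $(D_y^2+aD_y+b)K_y=0$, and so $K_{yU}=0$.
Thus $K=K^1(t,U)+K^0(t,y)$, where $K^0_{yy}+aK^0_y+bK^0$ depends on $t$ only.
Since $b\ne0$, we can replace $K^0$ by a function of $t$ and assume that $K=K(t,U)$.
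The hodograph transformation $x=U$, $v=y$ maps $X$ to $\p_v$ and~\eqref{Ueq} to
\[
v_t=-D_x(K_x/v_x)-aK_x-bKv_x,
\]
which is the potential equation of~\eqref{form12}.

\smallskip

2. Conversely, the potential equation of~\eqref{form12} is equivalent to~\eqref{Ueq} with $K=K(t,U)$.
By Lemma~\ref{LemODE} its characteristics are the solutions of~\eqref{ode},
and $\p_y$ acts injectively on them because $b\ne0$.
Corollary~\ref{CorInj} gives $d_1=1$, and then $d_2=2$.

\smallskip

3. Suppose that $d_3>0$.
The argument at the beginning of Section~\ref{SecTwo}, applied to $\cL^1$, shows that $K$ is fractionally linear:
$K=-\kappa(t)/(U+s(t))+r_0(t)$.
Taking $U+s$ and $\int\kappa\,dt$ as the new $U$ and $t$, we keep $X=\p_y$ and obtain~\eqref{Ueq} with
\[
K=-\frac1U+r(t),\qquad r=\frac{r_0+s'/b}\kappa.
\]
Substitution~\eqref{subst} turns this equation into $\cL_{A,C}$, with $z$ in the role of $x$ and with
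$A=\varphi^2$, $C=-rW/\varphi$.
From~\eqref{ident} and $\p_z=\varphi^2W^{-1}\p_y$ we find
\[
\Bigl(\frac1\varphi\Bigr)_{zz}=\frac{b\varphi^3}{W^2},\qquad
A_z=\frac{2\varphi^3\varphi'}W,\qquad
zA_z+2A=\frac{2\varphi^3\psi'}W,\qquad
C_{zz}=-\frac{rb\varphi^3}W.
\]
The first formula shows that case~(a) of Lemma~\ref{LemMain} holds.
So $\cE_{A,C}$ has a nonzero exponential characteristic, and~\eqref{det1} becomes
\[
2(\alpha\varphi+\beta\psi)'=-rb.
\]
The left-hand side solves~\eqref{ode}, and the right-hand side does not depend on~$y$.
Since $b\ne0$, both sides vanish. Hence $r=0$, which is condition~\eqref{Kspec}.

If $r=0$, then $C=0$. In this case $\cL^1$ has the form~\eqref{form21} with $\varepsilon=0$ and falls under case~(a).
By Theorem~\ref{ThTwo} its type is $(2,1)$, so the type of $\cL$ is $(1,2,1)$.

\smallskip

4. For $K=-1/U$, a scaling of $y$ and $t$ replaces $(a,b)$ by $(a/c,b/c^2)$ with an arbitrary constant $c\ne0$.
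This gives~\eqref{form121}.
The equation $\cL$ determines the action of $X$ on $\CL(\cL^1)$ up to a constant factor.
Hence the sign of $b=\det M$ and the ratio $a^2/b=(\mathop{\rm tr}M)^2/\det M$ are invariants of~$\cL$,
and the equations~\eqref{form121} are pairwise inequivalent.
\end{proof}

\begin{note}
The four conservation laws of~\eqref{form121} can be written explicitly.
The first has the density $u$ and defines the potential~$y$.
With $U=x$ regarded as a function of $(t,y)$, the next two have the densities $\varphi U$ and $\psi U$.
They lead to the equation
\[
(S_{yy}+aS_y+bS)S_t=-1,\qquad\text{where}\quad U=S_{yy}+aS_y+bS.
\]
The fourth conservation law has the conserved vector
\[
\textstyle\bigl(\frac12e^{ay}(bS^2-S_y^2),\ e^{ay}S_yS_t+\int e^{ay}dy\bigr).
\]
For $a=0$ and $b=1$, $S$ is the support function of a convex curve moving by the curve shortening flow,
and $U$ is its radius of curvature.
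The successive potentials are then the tangent angle, the two Cartesian coordinates and, in essence, the area.
The last conservation law is the familiar area law of this flow~\cite{GH,BG}.
\end{note}

\section{Potential conservation laws of linear equations}\label{SecLin}

It remains to see what happens after an infinite term of the type.
The answer is known: linear equations have no purely potential conservation laws.
This was proved in~\cite{PI} for the heat equation and in~\cite{PKI} in general.
Here infinitely many potentials have to be considered at one point, where their characteristics may vanish.
We therefore prove the version that we need, for analytic coefficients and analytic germs.
The proof iterates the one-potential argument of~\cite{PKI,BP}.

\begin{proposition}\label{PropLin}
In the analytic setting, $\CL(\cL^1)=0$ for any linear equation $\cL$ from class~\eqref{gen}.
\end{proposition}

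\begin{proof}
We work over a point $(t_0,x_0)$ and may assume that $\cL$ is homogeneous.
By~\eqref{adj}, its characteristics are the solutions $\alpha(t,x)$ of the adjoint equation.
Call the introduction of a potential with $v_x=\alpha u$ an \emph{elementary step} if $\alpha(t_0,x_0)\ne0$.
Such $\alpha$ exist by the Cauchy--Kovalevskaya theorem.

Since $u=v_x/\alpha$, an elementary step gives a linear homogeneous second-order equation for~$v$.
The characteristics of this equation do not depend on $v$, so $\p_v$ annihilates all its conservation laws.
By Lemma~\ref{LemKer}, the step induces a surjection of the spaces of conservation laws
with the kernel $\langle\alpha\rangle$.
By induction, a finite chain of elementary steps leads to a system $\cS$ for which $\CL(\cL)\to\CL(\cS)$ is onto.
Moreover, $\cS$ is equivalent to the potential system constructed with a basis of the kernel of this map.

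Any nonzero conservation law is annihilated by a suitable chain.
Indeed, its characteristic $\beta$ is an analytic solution of an evolution equation,
so $\beta(t_0,\cdot)$ vanishes at $x_0$ to a finite order~$m$.
If $m=0$, we use $\beta$ for an elementary step.
If $m>0$, we make any elementary step.
It maps the density $\beta u=(\beta/\alpha)v_x$ to a conservation law with the characteristic $-(\beta/\alpha)_x$,
whose order of vanishing is $m-1$.
Repeating this, we can annihilate any finite set of conservation laws.

A conserved vector of $\cL^1$ involves finitely many potentials, so it is a conserved vector of one of the above systems~$\cS$.
Hence it is equivalent to a conserved vector of~$\cL$, and all of these are trivial on~$\cL^1$.
\end{proof}

\section{Hierarchy of conservation laws}\label{SecHier}

We can now state the main result.

\begin{theorem}\label{ThMain}
Near a generic point, each equation $\cL$ from class~\eqref{gen} has one of the eleven types listed in Table~1,
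and all these types occur.
The type of $\cL$ is the one in the last row of the table that contains an equation equivalent to~$\cL$.
\end{theorem}

\begin{center}\small
{\bf Table~1.} Types and canonical forms of second-order evolution equations.\\[1ex]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r|c|l|l|}
\hline
N & Type & Canonical form & Conditions\\
\hline
1 & $(0)$ & $u_t=R(t,x,u,u_x,u_{xx})$ & $R_{u_{xx}}\ne0$\\
2 & $(1)$ & $u_t=D_xH(t,x,u,u_x)$ & $H_{u_x}\ne0$\\
3 & $(2)$ & $u_t=D_x^2H(t,x,u)$ & $H_u\ne0$\\
\hline
4 & $(1,1)$ & $u_t=D_x(D_x+u)h(t,x,u)$ & $h_u\ne0$\\
5 & $(2,1)$ & $u_t=-D_x^2(K_xu^{-1}+\varepsilon K)$ & $K_x\ne0$, \ $\varepsilon\in\{0,1\}$\\
6 & $(1,2)$ & $u_t=-D_x\bigl(D_x(K_xu^{-1})+aK_x+bKu\bigr)$ & $K_xK_{xx}\ne0$, \ $b\ne0$\\
7 & $(1,2,1)$ & $u_t=-D_x\bigl(D_x(x^{-2}u^{-1})+ax^{-2}-bx^{-1}u\bigr)$ & $b=\pm1$, \ $a\ge0$\\
\hline
8 & $(\infty)$ & $u_t=u_{xx}+qu$ & \\
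9 & $(1,\infty)$ & $u_t=D_x(u_x+u^2+q)$ & \\
10 & $(2,\infty)$ & $u_t=(u^{-2}u_x)_x+\delta$ & $\delta\in\{0,1\}$\\
11 & $(2,1,\infty)$ & $u_t=-D_x^2\bigl((x+t)^{-2}u^{-1}\bigr)$ & \\
\hline
\end{tabular}\\[1.5ex]
{\footnotesize Here $K=K(t,x)$, $q=q(t,x)$, and $a$ and $b$ are constants.}
\end{center}

\begin{proof}
If $d_1\in\{0,\infty\}$ or $d_2=0$, the type and the canonical form are given by Theorem~\ref{ThPS}.
The case $d_1=2$, $d_2>0$ is covered by Theorem~\ref{ThTwo}.
The cases $d_1=1$ with $d_2=\infty$, $1$ and $2$ are covered by Theorems~\ref{ThBurgers}, \ref{Th11} and~\ref{Th12}.
Thus the list of types is complete, and each equation is equivalent to an equation from the row of its type.

For the last claim we must show that an equation from a given row cannot have the type of an earlier row.
This is clear for rows 1--3 and~8, and for rows 5--7 and 9--11 it is contained in the theorems just cited.
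In row~4 the potential equation has the conservation law with the density $e^v$, which is not annihilated by~$\p_v$.
This law is purely potential, so Corollary~\ref{CorInd} excludes the types $(0)$, $(1)$ and~$(2)$.

The equations $u_t=e^{u_{xx}}$, $u_t=D_xe^{u_x}$ and $u_t=D_x^2e^u$ have the types $(0)$, $(1)$ and $(2)$
by Theorem~\ref{ThPS}(iv), Corollary~\ref{CorInj} and Lemma~\ref{LemODE}.
In row~4 take $h=e^u$. The potential equation is then $\cE_{A,C}$ with $A=e^p$ and $C=pe^p$.
By case~(a) of Lemma~\ref{LemMain}, its only characteristics are the multiples of $e^v$, so $d_1=d_2=1$.
In rows 5 and~6 take $K=e^x$. In rows 7--11 every equation has the indicated type.
\end{proof}

Row~5 is the case $b=0$, $a=\varepsilon$ of formula~\eqref{form12}.
The forced Burgers equations can be brought to the form~\eqref{form11} by Theorem~\ref{ThBurgers} and Lemma~\ref{LemEig}.
Together with Corollary~\ref{CorInd} this gives the following criterion.

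\begin{corollary}
Let $\cL$ be not equivalent to a linear equation.
Then $\cL$ has a purely potential conservation law, of any level, iff it is equivalent to one of the equations
\[
u_t=D_x(D_x+u)h(t,x,u),\qquad
u_t=-D_x\left(D_x\Bigl(\frac{K_x}u\Bigr)+aK_x+bKu\right),
\]
where $h_u\ne0$, $K=K(t,x)$, $K_x\ne0$, and $K_{xx}\ne0$ if $b\ne0$.
\end{corollary}

The type was defined by using all conservation laws in each iteration.
The branching procedure of~\cite{BDW,PI} allows arbitrary choices.
The next theorem shows that it gives nothing more.

\begin{theorem}\label{ThBound}
Let $\cL$ be an equation from class~\eqref{gen}, considered near a generic point.
\begin{enumerate}[\rm1.]\itemsep=0ex
\item
If $\cL$ is not equivalent to an equation from rows 8--11, then $\CL(\cL^3)=0$.
Every potential system of $\cL$, of any level, has at most $N=d_1+d_2+d_3\le4$ potentials,
and these potentials are functions on~$\cL^3$.
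The equality $N=4$ holds exactly for the equations equivalent to~\eqref{form121}.
\item
In the analytic setting $\CL(\cL^3)=0$ for every $\cL$.
The third iteration gives new conservation laws exactly for the equations equivalent
to~\eqref{form121} or~\eqref{form21inf}.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Theorem~\ref{ThMain} and Lemma~\ref{LemPot}, the system $\cL^3$ has $N\le4$ potentials
and is equivalent to an evolution equation without nonzero conservation laws.
The table also gives the claim on $N=4$.

We first lift the translations of the potentials to $\cL^3$ by the standard construction, cf.~\cite{Bocharov}.
Let a vector field $X$ on $\cL^{k-1}$ commute with $D_t$ and $D_x$ and annihilate the coordinates of~$\cL$.
For the conserved vectors $(F^i,G^i)$ defining $\cL^k$ we have
\[
(XF^i,XG^i)=\textstyle\sum_jM^i_j(F^j,G^j)+(D_x\Phi^i,-D_t\Phi^i)
\]
with constants $M^i_j$. The formula $Xv^i=\sum_jM^i_jv^j+\Phi^i$ extends $X$ to a field on $\cL^k$ with the same properties.
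Adding the fields $\p_{v^i}$ at each step, we obtain $N$ pointwise independent fields of this kind on~$\cL^3$.
Let $\mathfrak g$ be their real span.

Let $\cS$ be a potential system with $n$ potentials.
We claim that these potentials can be realized as functions on $\cL^3$ in such a way that
the resulting map $\cL^3\to\cS$ is a submersion,
and the tangent spaces to its fibres are spanned by a subspace $\mathfrak g_\cS\subset\mathfrak g$ of codimension~$n$.
This is true for $\cS=\cL$.
Assume it for $\cS$, and extend $\cS$ by $m$ linearly independent conservation laws.
Since $\CL(\cL^3)=0$, their potentials $w^1,\dots,w^m$ exist as functions on~$\cL^3$.
For $X\in\mathfrak g_\cS$ the functions $Xw^i$ are annihilated by $D_t$ and $D_x$, so they are constants.

The $m$ linear functionals $X\mapsto Xw^i$ on $\mathfrak g_\cS$ are independent.
Otherwise a nontrivial linear combination of the $w^i$ would be a function on~$\cS$,
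and the same combination of the conservation laws would be trivial.
Hence the extended map is again a submersion,
and the common kernel of the functionals is the required subspace of codimension $n+m$.
This proves the claim, and in particular $n\le N$.

2. For analytic $R$ all transformations used above can be chosen analytic.
If $d_k$ is the infinite term of the type, then $k\le3$ and $\cL^{k-1}$ is equivalent to a linear equation.
Hence $\CL(\cL^k)=0$ by Proposition~\ref{PropLin}. The rest is read from Table~1.
\end{proof}

\begin{note}
The eight cases of~\cite{PI} fit into Table~1 as follows.
The general equation~\eqref{DC} has the type~$(1)$.
For general $A$, the cases $B=0$ and $B=A$ have the type $(2)$, and the case $B=\int\!A\,du+uA$ has the type~$(1,1)$.
The heat equation and the Burgers equation have the types $(\infty)$ and $(1,\infty)$.
The two linearizable equations with $A=u^{-2}$ have the type $(2,\infty)$.
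\end{note}

\section{Conclusion}

For second-order evolution equations, the question from~\cite{PI} on the number of necessary iterations
has the answer three, and a finite hierarchy contains at most four conservation laws.
The results concern generic points. We have not studied singular points or global questions.

The potential equations found above can be used to look for potential symmetries of all levels in class~\eqref{gen}.
It would also be interesting to know whether the number of iterations is bounded
for evolution equations of each fixed even order.
Our method does not apply to them directly, because their densities may have order greater than one
and the reduction of potential systems to single equations in Lemma~\ref{LemPot} is then not available.

\begin{thebibliography}{99}\itemsep=0ex
\footnotesize

\bibitem{BDW}
Bluman G. and Doran-Wu P., The use of factors to discover potential systems or linearizations,
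{\it Acta Appl. Math.}, 1995, V.41, 21--43.

\bibitem{Bocharov}
Bocharov A.V., Chetverikov V.N., Duzhin S.V., Khor'kova N.G., Krasil'shchik I.S., Samokhin A.V.,
Torkhov Yu.N., Verbovetsky A.M. and Vinogradov A.M.,
{\it Symmetries and Conservation Laws for Differential Equations of Mathematical Physics},
Amer. Math. Soc., Providence, RI, 1999.

\bibitem{BP}
Boyko V.M. and Popovych R.O., Simplest potential conservation laws of linear evolution equations, arXiv:1008.4851.

\bibitem{BG}
Bryant R.L. and Griffiths P.A., Characteristic cohomology of differential systems II:
Conservation laws for a class of parabolic equations, {\it Duke Math. J.}, 1995, V.78, 531--676.

\bibitem{EE}
Euler N. and Euler M., A tree of linearisable second-order evolution equations
by generalised hodograph transformations, arXiv:nlin/0201040.

\bibitem{GH}
Gage M. and Hamilton R.S., The heat equation shrinking convex plane curves,
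{\it J. Differential Geom.}, 1986, V.23, 69--96.

\bibitem{IPS}
Ivanova N.M., Popovych R.O. and Sophocleous C.,
Group analysis of variable coefficient diffusion--convection equations. III. Conservation laws, arXiv:0710.3053.

\bibitem{KP}
Kunzinger M. and Popovych R.O., Potential conservation laws,
{\it J. Math. Phys.}, 2008, V.49, 103506, arXiv:0803.1156.

\bibitem{Olver}
Olver P.J., {\it Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, New York, 1993.

\bibitem{PI}
Popovych R.O. and Ivanova N.M., Hierarchy of conservation laws of diffusion--convection equations,
{\it J. Math. Phys.}, 2005, V.46, 043502, arXiv:math-ph/0407008.

\bibitem{PKI}
Popovych R.O., Kunzinger M. and Ivanova N.M., Conservation laws and potential symmetries of linear parabolic equations,
{\it Acta Appl. Math.}, 2008, V.100, 113--185, arXiv:0706.0443.

\bibitem{PS}
Popovych R.O. and Samoilenko A.M., Local conservation laws of second-order evolution equations,
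{\it J. Phys. A}, 2008, V.41, 362002, arXiv:0806.2765.

\bibitem{Sv}
Svinolupov S.I., Second-order evolution equations with symmetries,
{\it Russian Math. Surveys}, 1985, V.40, no.~5, 241--242.

\bibitem{SS90}
Svinolupov S.I. and Sokolov V.V., Weak nonlocalities in evolution equations,
{\it Math. Notes}, 1990, V.48, 1234--1239.

\bibitem{SS92}
Svinolupov S.I. and Sokolov V.V., Factorization of evolution equations,
{\it Russian Math. Surveys}, 1992, V.47, no.~3, 127--162.

\bibitem{WE}
Wahlquist H.D. and Estabrook F.B., Prolongation structures of nonlinear evolution equations,
{\it J. Math. Phys.}, 1975, V.16, 1--7.

\end{thebibliography}

\end{document}
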